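\documentclass[12pt,english]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Zz}{\mathbb{Z}}\newcommand{\Qq}{\mathbb{Q}}\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}\newcommand{\kb}{\overline{k}}\newcommand{\Tt}{\mathsf{T}}
\newcommand{\cU}{\mathcal{U}}\newcommand{\cV}{\mathcal{V}}\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}\newcommand{\cH}{\mathcal{H}}\newcommand{\cP}{\mathcal{P}}
\newcommand{\pp}{\mathfrak{p}}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\cor}{cor}\DeclareMathOperator{\Frob}{Frob}\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\dv}{div}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
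\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Specializations over number fields]{Specializations of regular realizations and of subvarieties of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a curve $B$ over a number field $k$, let $X$ be a closed subvariety, of any dimension, of an abelian variety over $k(B)$. Assume that $X$ contains no coset of positive dimension. We show that, if the fibres of $X$ at the closed points of $B$ have rational points, then $X$ has a point over $\kb(B)$, and even over $k(B)$ when $X(\kb(B))$ is finite. Statements of this kind were known under the Bombieri--Lang conjecture. As an application, we compare the specializations of a regular Galois extension of $k(T)$ with those of finitely many others, in one or several variables, with no assumption on branch points or inertia.
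\end{abstract}

\maketitle

\section{Introduction}

\subsection{Topic of the paper}

Let $k$ be a number field and $G$ a finite group. A $k$-regular Galois extension $E/k(T)$ with group $G$ yields, by specialization, many Galois extensions of number fields with group $G$. K\"onig and Legrand \cite{KL18} used Faltings' theorem to show that, for many groups, some extensions escape any finite set of such realizations; see also \cite{KLN19}. A finer problem is to decide when a finite set provides all the specializations of one further realization $E/k(T)$. The criteria of \cite{Leg16,KLN19} compare local invariants at the branch points, and say nothing when these agree.

After twisting, the problem becomes a case of the following question: {\it if all the fibres of a family $X\to B$ over a curve have rational points, does the family have a section?} For the fibres over $k$-rational points, this is a problem of Schinzel, close to the working hypothesis of D\`ebes \cite{Deb18}. The answer is positive for curves of genus 0 and conditionally negative in genus 1; see \cite{DKLN21}. Graber, Harris, Mazur, and Starr \cite{GHMS04} raised the question for the fibres over all closed points. In that form, Bresciani \cite[Theorem B]{Bre} gave a positive answer when all the subvarieties of the fibres are of general type, assuming the weak Bombieri--Lang conjecture.

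We treat this second form, without any conjecture, for the varieties covered by Faltings' finiteness theorem \cite{Fal94}.

\subsection{Subvarieties of abelian varieties}

A closed subscheme of an abelian variety is {\it coset-free} if, over an algebraic closure, it contains no translate of a non-zero abelian subvariety.

\begin{theorem}\label{main}
Let $B$ be a smooth geometrically connected curve over $k$, $A$ an abelian scheme over $B$, and $X\subset A$ a closed subscheme with coset-free generic fibre. Let $B'\to B$ be a connected finite \'etale cover. Assume the following:

\smallskip
\noindent
$(*)$ $X_b(k(b))\neq\emptyset$ for all but finitely many of the closed points $b\in B$ whose fibre in $B'$ is connected.

\smallskip
\noindent
Then:

\noindent
{\rm(1)} $X(\kb(B))\neq\emptyset$;

\noindent
{\rm(2)} if $X(\kb(B))$ is finite, then $X(k(B))\neq\emptyset$.
\end{theorem}

The fibres of $X$ may be singular, reducible, and of any dimension, and $A$ may have isotrivial factors. The finiteness in (2) holds whenever $A$ has no constant part over $\kb(B)$. It also holds for curves of genus at least 2 that are not constant over $\kb(B)$. In relative dimension 0, the statement follows from Hilbert's irreducibility theorem.

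\subsection{Regular realizations}

Say that a $k$-regular Galois extension of $k(T_1,\dots,T_d)$ is {\it of Mordell--Lang type} if it is the function field of a smooth projective variety $V$ such that $V_{\kb}$ is a coset-free subvariety of an abelian variety. The Galois group then acts on $V$, since rational maps from smooth varieties to abelian varieties are morphisms. For $d=1$, the condition means that the genus is at least 2. Composita of such extensions in independent variables are examples with $d>1$. A {\it specialization over $L\supset k$} is the residue extension at an $L$-point of $\mathbb{P}^d$ above which the extension is \'etale.

\begin{theorem}\label{galois}
Let $E/k(T)$ be a $k$-regular Galois extension with group $G$, and $Y$ its smooth projective curve. Let $E_1,\dots,E_r$ be extensions of Mordell--Lang type with group $G$, in any numbers of variables, with varieties $V_1,\dots,V_r$. Assume that no $k$-morphism $Y\to V_i$ is equivariant up to an automorphism of $G$. Then, for infinitely many $t\in\kb$, the specialization of $E$ at $t$ over $k(t)$ has group $G$ and is not a specialization over $k(t)$ of any $E_i$.
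\end{theorem}

In one variable, this gives a complete criterion for non-cyclic groups.

\begin{corollary}\label{cor}
Let $G$ be non-cyclic and let $E,E_1,\dots,E_r$ be $k$-regular Galois extensions of $k(T)$ with group $G$, each $E_i$ having genus at least 2.

\noindent
{\rm(1)} The following conditions are equivalent:

{\rm(a)} for all but finitely many $t\in\kb$, if the specialization of $E$ at $t$ over $k(t)$ has group $G$, it is a specialization over $k(t)$ of some $E_i$,

{\rm(b)} $E$ is the pullback of some $E_i$ along a non-constant element of $k(T)$.

\noindent
{\rm(2)} If $E$ has genus at least 2, and if $E$ and $E_1$ have the same specializations with group $G$ over every finite extension of $k$, then they differ by a change of variable in ${\rm PGL}_2(k)$.
\end{corollary}

Our points $t$ have large degree over $k$. We do not settle Schinzel's problem for $t\in k$, nor the Beckmann--Black problem which motivates \cite{KL18}.

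\subsection{Framework of the paper}

Notation and quoted results are in \S2. In \S3, we deform a nodal union of number fields and function fields into a single number field. A rational point over that field yields a reciprocity law on the nodal union. This imitates the smoothing of combs of Koll\'ar, Miyaoka, and Mori, and uses close local fields in the sense of Krasner and Deligne. In \S4, these laws and Wiesend's class field theory produce a global Kummer class which lies locally on $X$.

In \S5, we prove that this class is geometrically the class of a section of $A$. For the non-isotrivial part of $A$, we use the Manin map modulo $p$, following ideas of Buium, Poonen, and Voloch \cite{BV96,PV10}. For the isotrivial part, we start from Faltings' isogeny theorem, as in \cite{Sai16,Bre2}, and then argue $p$-adically. The results above are deduced in \S6. Two auxiliary lemmas are proved in \S7 and \S8.

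\section{Basics}

In \S\S2--5, we keep the assumptions of Theorem \ref{main} and suppose that $k$ is totally imaginary. ``Place'' means ``finite place'', and $\Ff_u$ denotes the residue field at a place or closed point $u$.

\subsection{Models}

Shrinking $B$, assume that it is affine. Choose a finite set $S$ of primes of $k$ and a smooth model $\cU$ of $B$ over $O_{k,S}$, with geometrically connected fibres and finite over $\mathbb{A}^1_{O_{k,S}}$. We may assume that $A$ extends to a projective abelian scheme over $\cU$, and we extend $X$ by taking its closure. We enlarge $S$ when needed. For $\pp\notin S$, let $K_\pp$ be the function field of the fibre $\cU_\pp$.

A {\it global field over $\cU$} is a finite extension $F$ of some $K_\pp$, or of $k(b)$ for a closed point $b\in B$. A place $u$ of $F$ is {\it interior} if $\Spec F\to\cU$ extends to its valuation ring. We then write $z(u)\in\cU$ for its centre. Almost all places are interior.

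By Hilbert's irreducibility theorem, we can fix a closed point $b_0\in B$, lying over a point of $\mathbb{A}^1(O_k)$, whose fibre in $B'$ is connected. All the places of $k(b_0)$ outside $S$ are interior.

\subsection{Kummer classes and pairings}

Cohomology is flat cohomology. For a $\cU$-scheme $W$, let $\delta_m:A(W)\to H^1(W,A[m])$ be the Kummer map. Set $\Tt_NA=\varprojlim_j A[N^j]$ and $\Tt A=\varprojlim_mA[m]$, and write $\delta$ for the corresponding limits. Over a $p$-adic field $F$, the map $\delta:A(F)\to H^1(F,\Tt A)$ is injective, because $A(F)$ is profinite.

Put $\cH(W)=\varinjlim_mH^1(W,A^\vee[m])$. The Weil pairings give
$$A(W)\times\cH(W)\to H^2(W,\Gm),\qquad\langle x,\alpha\rangle=\delta_m(x)\cup\alpha.$$
By Lang's theorem, $\cH$ vanishes on finite fields. Over a local field, $\inv\langle x,\alpha\rangle$ is a locally constant function of $x$. It is zero at an interior place over which $\alpha$ extends.

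Let $n$ be invertible on $\cU$, and consider the finite \'etale $\cU$-scheme
$$I=\underline{\Hom}(\mu_n,A^\vee[n])=\underline{\Hom}(A[n],\Zz/n\Zz).$$
A unit $g$ on $W$ and a point $a\in I(W)$ define a class $g\otimes a\in H^1(W,A^\vee[n])$. At an interior place $u$ of $F$, restriction to inertia gives the {\it residue} $\partial_u:H^1(F,A^\vee[n])\to I(\Ff_u)$. Its kernel consists of the classes which extend over $u$, and $\partial_u(g\otimes a)=u(g)a$. For $x\in A(F_u)$ with reduction $\bar x$, the formula for the tame symbol reads
\begin{equation}\label{tame}
\inv_u\langle x,\alpha\rangle=\pm\tfrac1n(\partial_u\alpha)\big(\delta_n(\bar x)(\Frob_u)\big),
\end{equation}
with a universal sign. We denote this quantity by $[\bar x,\partial_u\alpha]$.

\subsection{Quoted results}

In the next two statements, $F$ is a global field with no real embedding and $A$ is any abelian variety over $F$.

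\begin{theorem}[Poitou--Tate; see \cite{Ces15}]\label{PT}
Let $(x_u)\in\prod_uA(F_u)$ and $m\geq1$. The family $(\delta_mx_u)$ comes from $H^1(F,A[m])$ if and only if $\sum_u\inv_u\langle x_u,\alpha\rangle=0$ for all $\alpha\in H^1(F,A^\vee[m])$. It then comes from only finitely many classes.
\end{theorem}

If this holds for all $m$, we call $(x_u)$ a {\it Selmer point}.

\begin{theorem}[{\cite[Theorem 3.11]{Sto07}, \cite[proof of Proposition 3.1]{CV}}]\label{finite}
A Selmer point whose components all lie on a finite subscheme $Z\subset A$ is the diagonal image of a point of $Z(F)$.
\end{theorem}

\begin{theorem}[\cite{Wie07,KS09}]\label{wiesend}
Let $W$ be a regular scheme, flat, separated, and of finite type over $\Zz$. Let $\phi$ be a function from its closed points to $\Zz/n\Zz$. Assume that the normalization $C$ of each integral closed curve of $W$ has a character $\pi_1(C)\to\Zz/n\Zz$ sending $\Frob_c$ to $[\Ff_c:\Ff_y]\phi(y)$ whenever $c$ lies over $y$. Then some $\chi\in H^1(W,\Zz/n\Zz)$ satisfies $\chi(\Frob_y)=\phi(y)$ for all $y$.
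\end{theorem}

\begin{theorem}[\cite{MB89}]\label{MB}
Let $Y$ be a smooth connected curve over a number field $k'$. For finitely many places $v$, let $\Omega_v\subset Y(\overline{k'_v})$ be a Galois-stable open set which meets every geometric component. Then $Y$ has a closed point all of whose $\overline{k'_v}$-points lie in $\Omega_v$, for each of these $v$.
\end{theorem}

\begin{theorem}[\cite{Bui92,Hru96}; see also \cite{PZ03}]\label{diff}
Let $A$ be an abelian variety over a differential field $K$ of characteristic 0. There is a homomorphism $\mu:A\to\mathbb{G}_a^e$, given on affine open sets by differential polynomials over $K$, with the following property. Let $\mathbb{U}\supset K$ be differentially closed, and let $Z\subset A_{\mathbb{U}}$ be an irreducible subvariety with finite stabilizer which meets a fibre of $\mu$ in a Zariski dense subset. Then $Z$ lies in a translate of an abelian subvariety which descends to the constants of $\mathbb{U}$.
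\end{theorem}

We also use the following classical theorems.

\noindent
-- (Lang--N\'eron; see \cite{Con06}.) Let $\Tr A$ be the largest constant abelian subvariety of $A$ over $\kb(B)$. The groups $A(k(B))$ and $A(\kb(B))/(\Tr A)(\kb)$ are finitely generated. If $\Tr A=0$, then $A(C(B))=A(\kb(B))$ for every algebraically closed field $C\supset\kb$.

\noindent
-- (Faltings \cite{Fal94}, Raynaud \cite{Ray83}.) In characteristic 0, a coset-free subvariety has finitely many points in any finitely generated subgroup, and finitely many torsion points.

\noindent
-- (Faltings \cite{Fal83}, Bogomolov \cite{Bog80}.) For abelian varieties $J$ and $A$ over a number field, $\Hom(J,A)\otimes\widehat\Zz=\Hom_{\rm Gal}(\Tt J,\Tt A)$. The Galois image on $\Tt_\ell A$ contains an open group of homotheties.

\section{A reciprocity law on nodal curves}

For this section, let $n\geq2$ be invertible on $\cU$.

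\subsection{Statement}

\begin{definition}
A {\it nodal curve} is a finite family $(F_i)$ of global fields over $\cU$ with a finite set of {\it nodes}. A node is a pair $(u,u')$ of interior places of two different members, with an isomorphism $\Ff_u\cong\Ff_{u'}$ over $\cU$. We require that each place occur in at most one node, that the resulting graph be connected, and that the family contain $k(b_0)$ and a function field.

Let $O_i\subset F_i$ be the semi-local ring at the places occurring in nodes. A class $\alpha\in\prod_i\cH(F_i)$ is {\it balanced} if it is the sum of a class from $\prod_i\cH(O_i)$ and a class from $\prod_iH^1(F_i,A^\vee[n])$ whose two residues at each node are opposite.
\end{definition}

\begin{theorem}\label{nodal}
Given finitely many balanced classes on a nodal curve, there are points $x_u\in X(F_{i,u})$, for all places $u$ not occurring in a node, such that $\sum_u\inv_u\langle x_u,\alpha\rangle=0$ for each given class $\alpha$.
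\end{theorem}

\subsection{Lifting to a surface}

Let $\Lambda\subset\prod_iO_i$ be the ring of families whose two values at each node agree. It is reduced, semi-local, and essentially of finite type over $\cU$. Its closed points are the nodes, and it has embedding dimension 2 there.

\begin{lemma}\label{lift}
There are a regular semi-local domain $R$ of dimension 2 and characteristic 0, essentially of finite type over $\cU$, and elements $f,\pi\in R$ such that:

\noindent
{\rm(1)} $R/(f)=\Lambda$, and the closed points of $\Spec R$ are the nodes;

\noindent
{\rm(2)} at each node $z$, the element $\pi$ is a regular parameter of $R_z$ which does not divide the residue characteristic, and $R_z/(f,\pi)$ has length $n$;

\noindent
{\rm(3)} each given class $\alpha$ is the restriction of a class $\beta\in\cH(R[1/\pi])$;

\noindent
{\rm(4)} if $R_z\to O$ is a local map to a discrete valuation ring in which $\pi$ has finite valuation divisible by $n$, then each $\beta$ extends over $O$.
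\end{lemma}

\begin{proof}
Let $z=(u,u')$ be a node, and $I_z$ the fibre power of $I$ indexed by the set $I(\Ff_z)$. It has a tautological point $z'$ of degree 1 over $z$, and every $a\in I(\Ff_z)$ is the value at $z'$ of a point $a\in I(I_z)$. Choose a function $\bar\pi_z$ on $I_z\times_\cU\Spec\Lambda$ with valuations $1$ and $n-1$ on the branches of $z'$ over $u$ and $u'$, and with value 1 at all other closed points. The class $\cor(\bar\pi_z\otimes a)$ has residues $a$ and $-a$ at $z$, and none at other nodes. Hence each given class can be written
$$\alpha=\alpha^0+\sum_z\cor(\bar\pi_z\otimes a_z),\qquad\alpha^0\in\prod_i\cH(O_i).$$
As $\cH$ vanishes on finite fields, $\alpha^0$ is represented by $A^\vee[m]$-torsors which are trivial at the nodes. They glue to a torsor over $\Lambda$.

Together, the glued torsors form one torsor under a finite locally free commutative $\cU$-group $M$. Embed $M$ in the Weil restriction $M_1$ of $\Gm$ from the Cartier dual of $M$. The quotient $W=M_1/M$ is smooth and affine over $\cU$. Since $\Lambda$ is semi-local, $H^1(\Lambda,M_1)=0$. So our torsor is pulled back from $M_1\to W$ by a $\Lambda$-point of $W$.

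Write $\Lambda=Q/\mathfrak a$, where $Q$ is the semi-local ring at the nodes of an affine space over $W$. It is regular, of some dimension $d$. At each maximal ideal $\mathfrak m$, the image of $\mathfrak a$ in $\mathfrak m/\mathfrak m^2$ has dimension $d-2$. Choose $d-2$ elements of $\mathfrak a$ spanning all these images, and let $R$ be the quotient of $Q$ by them. Then $R$ is regular of dimension 2, and the torsor lifts to $R$. The spectrum of $R$ is connected because that of $\Lambda$ is. So $R$ is a factorial domain, and $\Lambda=R/(f)$ for some $f$. It has characteristic 0 since it maps to $k(b_0)$.

Lift $\bar\pi_z$ to a function $\pi_z$ on $I_z\times_\cU\Spec R$. It is a regular parameter at $z'$ and a unit at the other closed points. The lifts $\pi_z+f^j$ are pairwise non-associate at $z'$, so we may assume that $\pi_z$ does not divide the residue characteristic there. Let $\pi$ be the product of the norms of the $\pi_z$. In $\widehat{R_z}$, it equals $\pi_z$ times a unit, which gives (2). Let $\beta$ be the lift of $\alpha^0$ plus $\sum_z\cor(\pi_z\otimes a_z)$. Then (3) holds. In (4), the residue of the last sum is $a_z$ times the valuation of $\pi$, hence is zero.
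\end{proof}

\subsection{Proof of Theorem \ref{nodal}}

Let $\Sigma$ be a finite set of places not occurring in nodes. Assume that it contains all such places which are not interior or over which a given class does not extend. Since $\Sigma$ can be enlarged at will, it suffices to find points at a finite set of places containing $\Sigma$ for which the sums vanish.

The map $\Spec R\to\cU$ is dominant, since $R$ has characteristic 0 and the image contains the generic point of a fibre $\cU_\pp$. The pullback of $B'$ to $\Spec(R\otimes\Qq)$ is connected, because its fibre at $b_0$ is.

\subsubsection{A projective model}

Spread $\Spec R$ out to a regular affine surface $\cV\to\cU$ of finite type, with $\beta\in\cH(\cV[1/\pi])$ for all $\beta$. Shrink $\cV$ so that all components of $\dv f$ and $\dv\pi$ pass through nodes, these two divisors meet only at nodes, and no place of $\Sigma$ has a centre in $\cV$. Embed $\cV$ in a regular projective arithmetic surface $\cB$. It has connected fibres over $O_{k'}$, where $k'$ is the field of constants.

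Let $\Delta=\cB\setminus\cV$, a reduced divisor, and let $\cC$ and $Z$ be the closures of $\dv f$ and $\dv\pi$. The divisor $Z$ is horizontal. After blowing up points of $\Delta$, the divisor $\cC+Z+\Delta$ has strict normal crossings along $\Delta$. The points of $\cC\cap\Delta$ are then outside $Z$. They correspond to a finite set of places of the $F_i$ which contains $\Sigma$.

Let $\cP$ be the set of primes of $k'$ below nodes. The components of the fibres over $\cP$ which lie in $\Delta$ fill no whole fibre, so their intersection form is negative definite. Hence they support an effective divisor $\Theta$ which has negative degree on each of them.

\subsubsection{An auxiliary divisor}

Let $Y$ be a connected finite \'etale cover of $\cV[1/\pi]_\Qq$ which kills all the $\beta$. We claim that there is an effective horizontal divisor $H$ on $\cB$ such that:

(a) its generic points lie in $\cV[1/\pi]$ and lift to $Y$ with the same residue fields;

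(b) it avoids $\cC\cap\Delta$, and it avoids $\Delta\cup Z$ over $\cP$;

(c) it meets every component $\Gamma\not\subset\Delta$ of a fibre over $\cP$.

\noindent
Fix such a $\Gamma$. For each prime $v$ in $\cP$ or below $\cC\cap\Delta$, pick a non-empty open subset of the fibre at $v$ which avoids the sets in (b), and which lies in $\Gamma$ if $v$ is below $\Gamma$. By Theorem \ref{MB}, some closed point $y\in Y$ has all its $v$-adic conjugates reducing into these open sets. Choose a function $\psi$ on the completion of $Y$ whose only pole is $y$ and which generates the function field of $Y$ over $\Frac R$. If the integer $c$ is sufficiently divisible, the points with $\psi=1/c$ are $v$-adically close to conjugates of $y$. For almost all $c$, they have the same residue fields as their images in $\cV$. Summing the closures of these images over all $\Gamma$ gives $H$.

\subsubsection{Smoothing the nodal curve}

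For $c$ large, $cH-\Theta$ has positive degree on all components of the fibres over $\cP$. So it is ample over the semi-local ring of $O_{k'}$ at $\cP$. Twist a large multiple of it by $-\Delta$ and by $\cC-Z$, and take sections which vanish at no node. After multiplying them by elements of $O_{k'}$ prime to $\cP$, we obtain rational functions $h,g$ and an integer $c'$ with
\begin{equation}\label{div}
\dv h\geq\Delta-c'H,\qquad\dv g\geq Z-\cC-c'H
\end{equation}
on all of $\cB$, and with equality near the nodes.

Let $\cP'$ be the finite set of primes below $H\cap(\Delta\cup Z)$. It is disjoint from $\cP$. Fix a large integer $j$. The function $gh^j$ is non-constant, since it vanishes on $Z$. Take $\nu\in O_{k'}$ prime to $\cP$ and, depending on $j$, highly divisible by the primes of $\cP'$. By Hilbert's irreducibility theorem with congruence conditions, there are infinitely many such $\nu$ for which the equation
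\begin{equation}\label{curve}
1+\nu gh^j=0
\end{equation}
defines a single closed point of $\cB_\Qq$, lying in $\cV[1/\pi]$, over which $B'$ is connected. Let $L$ be its residue field. By $(*)$, we can choose $\nu$ so that $X$ has an $L$-point $x^{(j)}$ above this point. Global reciprocity gives
\begin{equation}\label{rec}
\sum_w\inv_w\langle x^{(j)},\beta\rangle=0.
\end{equation}

\subsubsection{The local invariants}

Let $w$ be a place of $L$, with centre $z\in\cB$. If $z\notin\Delta\cup Z$, then $\beta$ extends over $w$ and the invariant is zero. Assume that $z\in\Delta\cup Z$. Then $z\in\cC\cup H$, since otherwise $gh^j$ vanishes at $z$ by \eqref{div}, against \eqref{curve}. Three disjoint cases remain.

{\it The point $z$ is a node.} Then \eqref{curve} reads $f+\varepsilon\pi=0$ with $\varepsilon\in R_z^\times$. The ring $R_z/(f+\varepsilon\pi)$ is a discrete valuation ring, in which the valuation of $\pi$ is the length $n$ of $R_z/(f,\pi)$. By Lemma \ref{lift}(4), the invariant is zero.

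{\it The point $z$ lies on $H$.} Then $z\notin\cC$ and $w$ lies over $\cP'$. As $\nu$ is $w$-adically small, our point is close to a pole of $gh^j$. That pole reduces to $z$, so it is a conjugate of a generic point of $H$. By (a), Krasner's lemma, and the implicit function theorem, our point lifts to $Y(L_w)$. The invariant is again zero.

{\it The point $z$ lies on $\cC\cap\Delta$.} Let $f_z$ and $t$ be local equations of $\cC$ and $\Delta$. They form a regular system of parameters. By \eqref{div}, the element $f_{z,j}=f_z+\nu(gf_z)h^j$ is congruent to $f_z$ modulo $t^j$. It therefore defines a regular prime divisor through $z$. This divisor is not a component of $\cC$, because every such component contains a node, near which \eqref{div} is an equality. It meets $\cC$ at $z$ with multiplicity at least $j$, so it is not vertical if $j$ is large. Its generic point thus satisfies \eqref{curve}. Hence exactly one place of $L$ is centred at each $z\in\cC\cap\Delta$, and its completed ring is $\widehat{\mathcal O}_{\cB,z}/(f_{z,j})$.

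So \eqref{rec} is a sum over $\cC\cap\Delta$. Let $j$ tend to infinity along a non-principal ultrafilter, and apply Lemma \ref{close} at each point of $\cC\cap\Delta$. This gives the required local points. \qed

\section{A global Kummer class}

For this section, let $N\geq2$ be invertible on $\cU$. We view the closed points of $\cU_\pp$ as places of $K_\pp$.

\begin{proposition}\label{class}
There exist a Selmer point $(x_u)_u$ over $K_\pp$ with components in $X$, for each $\pp\notin S$, and a class $\kappa_N\in H^1(\cU,\Tt_NA)$, such that:

\noindent
{\rm(1)} the restriction of $\kappa_N$ to each closed point $z\in\cU$ is $\delta(\bar x_z)$;

\noindent
{\rm(2)} for each closed point $b\in B$ and each place $w$ of $k(b)$, the restriction of $\kappa_N$ to $k(b)_w$ lies in $\delta(A(k(b)_w))$, and in $\delta(X(k(b)_w))$ if $w\mid N$.
\end{proposition}

We first match the horizontal curves of $\cU$ with the vertical ones.

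\begin{lemma}\label{link}
There exist points $x_u\in X(K_{\pp,u})$ for all $\pp\notin S$ and all $u$, and points $x_w\in X(k(b)_w)$ for all $b$ and all non-interior $w$, such that:

\noindent
{\rm(1)} $\sum_u\inv_u\langle x_u,\alpha\rangle=0$ for all $\pp$ and all $\alpha\in\cH(K_\pp)$;

\noindent
{\rm(2)} for all $b$, all powers $n$ of $N$, and all $\alpha\in H^1(k(b),A^\vee[n])$,
$$\sum_{w\ \text{\rm non-interior}}\inv_w\langle x_w,\alpha\rangle+\sum_{w\ \text{\rm interior}}[\bar x_{z(w)},\partial_w\alpha]=0.$$
\end{lemma}

\begin{proof}
Each condition is closed and involves finitely many coordinates in a product of compact spaces. It therefore suffices to satisfy finitely many conditions, with a common $n$, by points at a given finite set $\Sigma$ of places. For each $b$ involved, choose a non-empty finite set of interior places containing those where the given classes have residues. Let $P$ be a non-empty finite set of primes outside $S$ containing those involved and those below the chosen places. Choose also a place of $k(b_0)$ above each $\pp\in P$. Add to $\Sigma$ the centres of all chosen places, and the places over which the classes in (1) do not extend.

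Let $w$ be a chosen place, above $\pp$. Using a fibre power of $I$ as in Lemma \ref{lift}, take a connected finite \'etale cover $C_w\to\cU_\pp$ and a point $y\in C_w$ with $\Ff_y\cong\Ff_w$ over $\cU$, such that $I(C_w)\to I(\Ff_y)$ is surjective. Let $F_w'$ be the function field of $C_w$. The quotient of its id\`ele class group by $n$-th powers and by the local units along $C_w$ is finite. The points of $C_w$ having the same class as $y$ have positive Dirichlet density. Those of degree greater than 1 over their image in $\cU_\pp$ have density zero. So there is a point $y'$ with the same class as $y$ and of degree 1 over its image $z'$. We take the points $z'$ outside $\Sigma$ and distinct for distinct $w$. There is then $g_w\in F_w'^\times$ which is an $n$-th power at all places outside $C_w$, and whose divisor on $C_w$ is $y'-y$ modulo $n$.

Form a nodal curve from the fields $k(b)$, $F'_w$, and $K_\pp$, with nodes $(w,y)$ and $(y',z')$. It is connected through $k(b_0)$. A class from (1), extended by zero, is balanced. For a class $\alpha$ from (2), lift each $\partial_w\alpha$ to $a_w\in I(C_w)$. Take $\alpha$ on $k(b)$, the class $g_w\otimes a_w$ on $F'_w$ for the chosen places $w$ of $k(b)$, the class $-\sum_{w\mid\pp}\cor(g_w\otimes a_w)$ on $K_\pp$, and zero elsewhere. This is balanced too.

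Apply Theorem \ref{nodal}. For a class of the second kind, the fields $F'_w$ contribute nothing to the sum. The field $k(b)$ contributes the first sum in (2). By \eqref{tame} and the projection formula, $-\cor(g_w\otimes a_w)$ contributes only at $z(w)$, where it gives $[\bar x_{z(w)},\partial_w\alpha]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{class}]
Take the points of Lemma \ref{link}. By Theorem \ref{PT}, they give a Selmer point over each $K_\pp$. For an interior place $w$ of $k(b)$, let $x_w\in A(k(b)_w)$ be any lift of $\bar x_{z(w)}$. By \eqref{tame}, Theorem \ref{PT}, and a limit over finite sets, there is a class $s(b)\in H^1(k(b),\Tt_NA)$ with localizations $\delta(x_w)$ at all places.

Fix a power $n$ of $N$. Let $M$ be the direct image of $\Zz/n\Zz$ under $I\to\cU$, and $\iota:A[n]\to M$ the injection given by evaluation. For a closed point $y\in I$ above $z$, set $\phi(y)=y(\delta_n(\bar x_z)(\Frob_y))$. The Selmer points and the classes $s(b)$ provide the characters required by Theorem \ref{wiesend} on vertical and horizontal curves, respectively. We obtain $\chi\in H^1(I,\Zz/n\Zz)=H^1(\cU,M)$ restricting to $\iota\delta_n(\bar x_z)$ at every $z$.

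By Chebotarev's theorem, the restriction of $\chi$ to any $b$ is the image of $s(b)$. Hence the image of $\chi$ in $H^1(\cU,M/A[n])$ vanishes at every $b$. By Hilbert's irreducibility theorem, this image is zero. So $\chi=\iota(c_n)$ for some $c_n\in H^1(\cU,A[n])$. The map $\iota$ is injective on $H^1(\Ff_z,A[n])$, since the characters of this group are the points of $I(\Ff_z)$. Thus $c_n$ restricts to $\delta_n(\bar x_z)$ at every $z$.

Only finitely many classes have this last property, as they all have the same image under $\iota$. Passing to the limit gives $\kappa_N$ satisfying (1). Its restriction to $b$ agrees with $s(b)$ at all interior places, hence equals $s(b)$ by Lemma \ref{homothety}. Places dividing $N$ are not interior, so (2) follows.
\end{proof}

\section{Algebraicity of the Kummer class}

Say that $\kappa\in H^1(B,\Tt A)$ {\it lies locally on $X$} if its restriction to $k(b)_w$ belongs to $\delta(X(k(b)_w))$ for all closed points $b$ and all places $w$. This is preserved by finite extensions of $k$ and finite covers of $B$. Write $\bar\kappa$ for the restriction of $\kappa$ to $B_{\kb}$.

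\begin{proposition}\label{alg}
There is a class $\kappa$ which lies locally on $X$ and satisfies $\bar\kappa=\delta(P)$ for some $P\in A(\kb(B))$.
\end{proposition}

Let $A_0\subset A$ be the largest isotrivial abelian subscheme, and $q:A\to A_1=A/A_0$ the quotient. Then $A_1$ has no isotrivial factor.

\subsection{The non-isotrivial part}

\begin{lemma}\label{vertical}
There is a finite Galois-stable set $\Pi\subset A_1(\kb(B))$ with the following property. For almost all $\pp$ and every Selmer point $x$ over $K_\pp$ with components in $X$, the family $q(x)$ comes from a point of $A_1(K_\pp)$ which is a reduction of an element of $\Pi$.
\end{lemma}

\begin{proof}
Choose a non-zero derivation of $K=k(B)$, and let $\mu$ be as in Theorem \ref{diff}.

First, let $\mathbb{U}\supset K$ be differentially closed and $c\in\mathbb{U}^e$. The components of the Zariski closure of $X\cap\mu^{-1}(c)$ have finite stabilizers, because $X$ is coset-free. Abelian subvarieties of $A$ are defined over $\overline K$, whose field of constants is $\kb$. So those which descend to the constants of $\mathbb{U}$ lie in $A_0$. By Theorem \ref{diff}, the set $q(X\cap\mu^{-1}(c))$ is finite. By quantifier elimination, it lies on a finite subscheme $Z_c\subset A_1$ which is defined over the differential field $K\langle c\rangle$ and does not depend on $\mathbb{U}$.

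Next, for almost all $\pp$, the derivation and $\mu$ reduce modulo $\pp$, and $\mu$ remains a homomorphism on points with values in differential fields over $K_\pp$. It then kills multiples of the characteristic $p$. Let $x=(x_u)$ be a Selmer point. The family $(\delta_px_u)$ comes from a global class, which becomes $\delta_p(a)$ over $K_\pp^{\rm sep}$ for some $a\in A(K_\pp^{\rm sep})$. For every $u$ and every embedding $K_\pp^{\rm sep}\to K_{\pp,u}^{\rm sep}$, we get $x_u-a\in pA(K_{\pp,u}^{\rm sep})$, whence $\mu(x_u)=\mu(a)$. So $\mu(x_u)$ is an element $c(x)\in K_\pp^e$ independent of $u$.

The poles of $c(x)$ are bounded by the reduction of a fixed divisor on the completion of $B$. Indeed, cover a projective model of $A$ over this completion by finitely many affine charts, and spread them out over $O_{k,S}$. Each $x_u$ has integral coordinates in one chart. There, $\mu$ is a fixed polynomial in the coordinates and their derivatives. Poles can thus come only from its coefficients and from the derivation, with bounded order.

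Now, assume that the lemma fails. Enumerate the countable group $A_1(\kb(B))$ as $P_1,P_2,\dots$. There are distinct primes $\pp_j$, and Selmer points $x^j$ over $K_{\pp_j}$ with components in $X$, such that $q(x^j)$ does not come from a point of $A_1(K_{\pp_j})$ which is a reduction of one of $P_1,\dots,P_j$. Choose primes of $\kb$ above the $\pp_j$ and a non-principal ultrafilter. The ultraproduct $C$ of the fields $\overline{\Ff}_{\pp_j}$ is algebraically closed and contains $\kb$. By the bound on poles, $c=(c(x^j))_j$ lies in $C(B)^e$.

For any sequence of places $u_j$, the point $(x^j_{u_j})_j$ lies on $X\cap\mu^{-1}(c)$ over the ultraproduct of the fields $K_{\pp_j,u_j}^{\rm sep}$, which is a differential field containing $C(B)$. Its image under $q$ therefore lies on $Z_c$. As the $u_j$ are arbitrary, all the components of $q(x^j)$ lie on one finite subscheme, for almost all $j$. By Theorem \ref{finite}, $q(x^j)$ then comes from a point $Q_j\in A_1(K_{\pp_j})$.

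The point $(Q_j)_j$ lies on $Z_c$, so it is algebraic over $C(B)$. By the Bertini--Noether theorem, $C(B)$ is algebraically closed in the ultraproduct of the fields $\overline{\Ff}_{\pp_j}K_{\pp_j}$. Hence $(Q_j)_j\in A_1(C(B))=A_1(\kb(B))$. So $Q_j$ is the reduction of a fixed $P_i$ for almost all $j$, a contradiction.
\end{proof}

\begin{lemma}\label{limit}
There is a class $\kappa$ lying locally on $X$ such that $e\,q(\bar\kappa)=\delta(Q)$ for some integer $e\geq1$ and some $Q\in A_1(\kb(B))$.
\end{lemma}

\begin{proof}
For each $N$, add the divisors of $N$ to $S$ and take $\kappa_N$ from Proposition \ref{class}. Let $k'$ be a field of definition of the points of $\Pi$. At every closed point of $\cU\otimes_{O_k}O_{k'}$ outside finitely many fibres, one of the classes $q(\kappa_N)-\delta(P)$, with $P\in\Pi$, vanishes. By Lemma \ref{homothety}, one of these classes is torsion. The torsion of $H^1(B_{\kb},\Tt_NA_1)$ is killed by the order $e$ of the finite group $A_1(\kb(B))_{\rm tors}$. So $e\,q(\bar\kappa_N)=\delta(eP_N)$ for some $P_N\in\Pi$.

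Fix $m$. For $N$ divisible by $m$, the images of the $\kappa_N$ in $H^1(B,A[m])$ lie in a finite set. Indeed, $H^1(B_{\kb},A[m])$ is finite, their restrictions to $b_0$ lie in the finite $m$-Selmer group, and these two restriction maps have a finite common kernel by inflation-restriction.

Let $N$ run through the factorials along a non-principal ultrafilter. The $\kappa_N$ converge to a class $\kappa\in H^1(B,\Tt A)$, and $P_N$ is almost always the same. The class $\kappa$ lies locally on $X$ by Proposition \ref{class}(2) and the compactness of $X(k(b)_w)$.
\end{proof}

\subsection{The isotrivial part}

\begin{lemma}\label{constant}
Let $A_0$ be an abelian variety over $k$, and $X_0\subset A_0\times B$ a closed subscheme with coset-free generic fibre. If $\kappa_0\in H^1(B,\Tt A_0)$ lies locally on $X_0$, then a positive multiple of $\bar\kappa_0$ lies in $\delta(A_0(\kb(B)))$.
\end{lemma}

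\begin{proof}
Let $J$ be the Jacobian of the completion of $B$. Enlarging $k$, assume that all homomorphisms $J\to A_0$ are defined over $k$ and that there is a point $b_1\in B(k)$. Let $i:B\to J$ be the Albanese map with $i(b_1)=0$. The Galois-equivariant homomorphism $\bar\kappa_0:\pi_1(B_{\kb})\to\Tt A_0$ kills the inertia groups at infinity, for reasons of weight. By Faltings' theorem, it is given by some $\lambda\in\Hom(J,A_0)\otimes\widehat\Zz$. Hence
$$\kappa_0=\lambda(\delta(i))+\kappa_0(b_1).$$
Fix a place $v$ of $k$, above $p$, and let $\delta(c)$ be the localization of $\kappa_0(b_1)$ at $v$. For $L/k_v$ finite, $\lambda$ defines a continuous homomorphism of profinite groups $J(L)\to A_0(L)$. Since $\delta$ is injective over $L$, we have
\begin{equation}\label{arc}
(\lambda(i(y))+c,\;y)\in X_0
\end{equation}
for all algebraic points $y\in B(\overline{k_v})$. By continuity, this holds for all $y\in B(\overline{k_v})$.

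Let $d\lambda$ be the $k_v$-linear map of Lie algebras induced by the $p$-component of $\lambda$, so that $\log\circ\lambda=d\lambda\circ\log$. For an invariant 1-form $\omega$ on $A_0$, let $\omega'=i^*(\omega\circ d\lambda)$. Near $b_1$, the map $y\mapsto(\lambda(i(y)),y)$ is an analytic arc on which all the forms $\omega-\omega'$ vanish. Let $W$ be its Zariski closure, of dimension $d+1$. We show that $d=0$ by the argument of Ax \cite{Ax72}.

A local parameter $t$ at $b_1$ embeds $k_v(W)$ in $k_v((t))$. The equations $\omega=\omega'$ along the arc show that $D=d/dt$ preserves $k_v(W)$. Its constants are $k_v$. On $W$, the forms $\omega-\omega'$ are closed and annihilate $D$, so their Lie derivatives along $D$ vanish. Differentiating a minimal linear relation among them over $k_v(W)$, with one coefficient equal to 1, shows that its coefficients are constant. As they annihilate $D$, their span over $k_v$ has dimension at most $d$. Thus the $\omega$ with $\omega=\omega'$ on $W$ form a subspace of codimension at most $d$. They vanish on the geometric generic fibre of $W\to B$, which has dimension $d$. So each component of this fibre is tangent to a fixed $d$-dimensional space of invariant vector fields, and is therefore a coset. By \eqref{arc}, $d=0$.

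Hence $W$ is a curve of some degree $m$ over $B$, and $\omega=\omega'$ on $W$ for all $\omega$. Summing over the fibres of $W\to B$ gives $h\in\Hom(J,A_0)$ with $dh=m\,d\lambda$. Put $\theta=m\lambda-h$. Then $\log\circ\,\theta=0$, so $\theta$ takes torsion values on $J(\overline{k_v})$. As $A_0(L)_{\rm tors}$ is finite, $\theta\circ i$ is locally constant on each $B(L)$. Every value $\tau$ of $\theta\circ i$ is thus taken infinitely often. By \eqref{arc}, the whole section $h\circ i+mc+\tau$ lies in $[m]X_0$. So $\tau$ is a torsion point on a fixed translate of the generic fibre of $[m]X_0$, which is coset-free. By Raynaud's theorem, there are finitely many such $\tau$.

These values generate $\theta(J(\overline{k_v}))$. This group is therefore finite and divisible, hence zero. So $\theta$ vanishes on $\Tt J$, and $m\bar\kappa_0=\delta(h\circ i)$.
\end{proof}

\subsection{Proof of Proposition \ref{alg}}

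Take $\kappa$, $e$, and $Q$ from Lemma \ref{limit}. Choose $q_0:A\to A_0$ such that $\rho=(q_0,eq):A\to A_0\times A_1$ is an isogeny. Pass to a finite extension of $k$ and a finite \'etale cover of $B$ over which $A_0$ is constant and $Q$ is rational. Since $H^0(B_{\kb},\Tt A_1)=0$, we have $e\,q(\kappa)=\delta(Q)$. Hence $q_0(\kappa)$ lies locally on
$$X_0=\{a\in A_0:(a,Q)\in\rho(X)\},$$
whose generic fibre is coset-free. By Lemma \ref{constant}, a positive multiple of $\rho(\bar\kappa)$ is the class of a section.

Apply an isogeny in the opposite direction, and corestrict to the original curve. We get $m\bar\kappa=\delta(P')$ with $m\geq1$ and $P'\in A(\kb(B))$. Then $\delta_m(P')=0$, so $P'=mP''$ for some $P''\in A(\kb(B))$. The class $\bar\kappa-\delta(P'')$ is killed by $m$. By the exact sequence $0\to\Tt A\xrightarrow{m}\Tt A\to A[m]\to0$, it is the class of a point of $A[m](\kb(B))$. \qed

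\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{main}}

Choose a totally imaginary quadratic extension of $k$ which is linearly disjoint from the field of constants of $B'$. If $X(\kb(B))$ is finite, take it also linearly disjoint from the field of definition of all points of this set. Condition $(*)$ passes to this extension, and both conclusions descend from it. So we may assume that $k$ is totally imaginary.

Take $\kappa$ and $P$ from Proposition \ref{alg}. Let $k'/k$ be a finite Galois extension over which $P$ and $A'=\Tr A$ are defined, and such that there is a point $b_1\in B(k')$. By the Lang--N\'eron theorem, $H^0(B_{\kb},\Tt A)=\Tt A'$. Hence, over $k'$,
$$\kappa=\delta(P)+\sigma,\qquad\sigma\in H^1(k',\Tt A').$$
Let $v$ be a place of $k'$. Restricting to $b_1$, we see that the image of $\sigma$ in $H^1(k'_v,\Tt A_{b_1})$ is $\delta(c_v)$ for some $c_v\in A_{b_1}(k'_v)$. The image of $c_v$ in $(A/A')_{b_1}$ has trivial Kummer class, so $c_v\in A'(k'_v)$. Since $H^0(k'_v,\Tt(A/A')_{b_1})=0$, the localization of $\sigma$ at $v$ is $\delta(c_v)$. Thus $(c_v)$ is a Selmer point of $A'$.

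As $\kappa$ lies locally on $X$, the section $P+c_v$ meets $X$ above every closed point of $B_{k'}$. So it lies in $X$. In other words, every $c_v$ lies on the closed subscheme
$$Z=\{c\in A':P+c\text{ is a section of }X\}.$$
In particular, $Z(\kb)\neq\emptyset$, which proves (1).

If $X(\kb(B))$ is finite, so is $Z$. By Theorem \ref{finite}, $(c_v)$ comes from a point $c\in Z(k')$. Lemma \ref{homothety} gives $\sigma=\delta(c)$, so $\kappa=\delta(P+c)$ over $k'$. The class $\kappa$ is Galois-invariant, and $\delta$ is injective on the finitely generated group $A(k'(B))$. Hence $P+c\in X(k(B))$. \qed

\begin{remark}
Rational points entered the proof only through their local components and \eqref{rec}. So Theorem \ref{main} remains true if, in $(*)$, one asks only for a Selmer point with components in $X_b$.
\end{remark}

\subsection{Proof of Theorem \ref{galois}}

Let $B\subset\mathbb{A}^1$ be the complement of the branch points of $E$, and $B'\subset Y$ its preimage. For each $i$ and each $\varepsilon\in{\rm Aut}(G)$, let $X_{i,\varepsilon}=(B'\times V_i)/G$, where $G$ acts on $V_i$ through $\varepsilon$. The sections of $X_{i,\varepsilon}\to B$ are the $\varepsilon$-equivariant morphisms $Y\to V_i$. So there are none over $k$.

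Over $\kb$, there are finitely many. Indeed, if there is one, it embeds $X_{i,\varepsilon}$ in the twist of ${\rm Alb}(V_i)$ by $B'$. The constant part of this twist is the identity component of ${\rm Alb}(V_i)^G$. It is zero because $V_i/G$ is rational. Finiteness follows from the theorems of Lang--N\'eron and Faltings.

The generic fibre of $X_{i,\varepsilon}$ embeds in an abelian variety over a finite extension of $k(T)$, hence in its Weil restriction $A_{i,\varepsilon}$ over $k(T)$.\footnote{This device is due to Poonen; see \cite{CV}.} It is coset-free there, since it receives no non-constant map from an abelian variety. Let $X$ be the union of the $X_{i,\varepsilon}$ in $\prod A_{i,\varepsilon}$, each placed in its own factor. After shrinking $B$, Theorem \ref{main} gives infinitely many closed points $t$ such that $B'_t$ is connected and no $X_{i,\varepsilon}$ has a $k(t)$-point above $t$.

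For such a $t$, the specialization of $E$ has group $G$. Suppose that it is a specialization of $E_i$ over $k(t)$. Then the corresponding fibre is isomorphic to the torsor $B'_t$, up to some $\varepsilon$. This gives a $k(t)$-point on a smooth variety birational to the fibre of $X_{i,\varepsilon}$ at $t$. By the Lang--Nishimura lemma, this fibre has a $k(t)$-point, a contradiction. \qed

\subsection{Proof of Corollary \ref{cor}}

If (a) holds, Theorem \ref{galois} gives a $k$-morphism $Y\to V_i$ which is equivariant up to an automorphism of $G$. Stabilizers of points of $V_i$ are cyclic and $G$ is not, so this morphism is non-constant. The induced map of quotients is a non-constant $T_0\in k(T)$ along which $E_i$ pulls back to $E$. Conversely, (b) gives (a) at every $t$ such that $T_0(t)$ is not a branch point of $E_i$. In (2), we get non-constant morphisms in both directions between curves of genus at least 2. By the Riemann--Hurwitz formula, they have degree 1. \qed

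\section{Appendix A: close local fields}

For this section, let $O$ be a complete regular local ring with finite residue field and regular system of parameters $(f,t)$, with a morphism $\Spec O[1/t]\to\cU$. For $j\geq2$, let $f_j\in O$ be congruent to $f$ modulo $t^j$. The fields $F=\Frac(O/(f))$ and $L_j=\Frac(O/(f_j))$ are local fields with uniformizer $t$. Fix a non-principal ultrafilter on the indices $j$.

\begin{lemma}\label{close}
Given points $x_j\in X(L_j)$, there is $x\in X(F)$ such that, for each $\beta\in\cH(O[1/t])$, one has $\inv\langle x_j,\beta\rangle=\inv\langle x,\beta\rangle$ for almost all $j$.
\end{lemma}

\begin{proof}
The ultraproduct $V$ of the rings $O/(f_j)$ is a henselian valuation ring, and $V/t^rV=O/(f,t^r)$ for all $r$. Hence the prime ideal $\mathfrak q=\bigcap_rt^rV$ satisfies $V/\mathfrak q=O/(f)$. So $V_{\mathfrak q}=V[1/t]$ is a henselian valuation ring with residue field $F$. By properness, $x^*=(x_j)_j$ lies in $X(V_{\mathfrak q})$. Let $x$ be its reduction.

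Choose a character $\chi$ of $\pi_1(\Spec O)$ such that the cyclic algebra $(\chi,t)$ over $O[1/t]$ restricts to $\langle x,\beta\rangle$ over $F$. As $H^2(V_{\mathfrak q},\Gm)=H^2(F,\Gm)$, we have $\langle x^*,\beta\rangle=(\chi,t)$ over $V_{\mathfrak q}$. This equality already holds over a finitely presented $O$-subalgebra, hence over $L_j$ for almost all $j$. Finally, $(\chi,t)$ has the same invariant over $L_j$ as over $F$.
\end{proof}

\section{Appendix B: classes vanishing at closed points}

The following argument goes back to Bashmakov and Serre; compare \cite[\S3]{Sto07}.

\begin{lemma}\label{homothety}
Let $A$ be an abelian scheme over a normal integral scheme $W$, flat and of finite type over $\Zz[1/N]$. Let $c_1,\dots,c_r\in H^1(W,\Tt_NA)$. If some $c_i$ vanishes at each closed point, then some $c_i$ is torsion. If moreover $r=1$, then $c_1=0$.
\end{lemma}

\begin{proof}
Represent the $c_i$ by cocycles on $\Gamma=\pi_1(W)$. The closed sets $\{\gamma:c_i(\gamma)\in(\gamma-1)\Tt_NA\}$ cover $\Gamma$, by Chebotarev's theorem. Let $\Gamma_0$ be the kernel of the action on $\Tt_NA$. It is covered by the kernels of the homomorphisms $c_i|_{\Gamma_0}$, so one of these is open. As $\Tt_NA$ is torsion-free, the corresponding $c_i$ vanishes on $\Gamma_0$.

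Apply Bogomolov's theorem to a fibre over a number field, for each $\ell\mid N$. The images of $\Gamma$ on the $\Tt_\ell A$ are virtually pro-$\ell$, so an open subgroup of $\Gamma$ acts on them independently. Hence some $\gamma_0\in\Gamma$ acts as a scalar $a$ such that $a-1$ is injective on $\Tt_NA$. As $\gamma_0$ is central modulo $\Gamma_0$,
$$(a-1)c_i(\gamma)=(\gamma-1)c_i(\gamma_0)\qquad(\gamma\in\Gamma).$$
So the class of $c_i$ is torsion. If $r=1$, then $c_1(\gamma_0)=(a-1)\tau$ for some $\tau$, and $c_1(\gamma)=(\gamma-1)\tau$ for all $\gamma$.
\end{proof}

\end{document}
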